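\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}^3}
\newcommand{\eps}{\epsilon}
\newcommand{\cond}{(\mathcal{C}_{v_0,\epsilon})}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\step}[1]{\medskip\noindent{\bf(#1)}}

\title{Short-time existence of the Ricci flow on $3$-manifolds which are close at every scale to having Ricci curvature bounded from below}
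\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Hochard's existence theorem for the three-dimensional Ricci flow holds without any curvature bound on the initial metric. It is enough that every small ball be close, in Gromov--Hausdorff distance and in volume, to some non-collapsed ball with Ricci curvature bounded from below. This condition is also necessary for the existence of a flow with the estimates we obtain, and Gromov--Hausdorff closeness alone is not sufficient. The proof is local and gives a pseudo-locality theorem as well.
\end{abstract}

\tableofcontents

\section{Introduction}

How much does one need to know about a complete Riemannian metric in order to run the Ricci flow from it for a definite time? A two-sided curvature bound is enough, by Shi \cite{Sh}. In dimension three, Simon \cite{Si2} found that the existence time of a flow with bounded curvature can be estimated from lower bounds on Ricci curvature and volume. Hochard then constructed a flow from these two bounds alone.

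\begin{theorem*}[R. Hochard, 2016 (\cite{Ho}, theorems 1.1 and 2.3)]
Let $(M^3,g_0)$ be complete, with $\Rc g_0\ge-1$ and $\vol B(x,1)\ge v_0$ for all $x$. There is a complete Ricci flow starting from $g_0$, defined for a time $\eps(v_0)^2$, with
\[ |\Rm|\le \frac{K(v_0)}{t},\qquad \Rc\ge-\frac1t,\qquad \vol B_t(x,r)\ge v(v_0)\,r^3\ \text{ for } r\le\sqrt t. \]
\end{theorem*}

Simon and Topping \cite{ST1,ST2} showed that the Ricci curvature of this flow stays bounded from below by a constant. The theorem has since been extended to higher dimensions under stronger curvature conditions \cite{BCW,La1}, and to lower bounds of Kato type \cite{Le}. When $\Rc g_0\ge0$, Lai \cite{La2} obtained a possibly incomplete flow with no volume hypothesis. Recently Chan, Lavoyer and Lee \cite{CLL} proved that flows like Hochard's are stable under perturbations of the initial metric which are small in $L^\infty$, as was known for flows of bounded curvature \cite{Si1,KL}.

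In all these results a curvature inequality is imposed, either on $g_0$ or on one fixed metric uniformly close to it. Our hypothesis involves only distances and volumes of balls.

\begin{definition}
A relatively compact ball $B(x,r)$ in a Riemannian three-manifold is $(v_0,\eps)$-modelled if there is a relatively compact ball $B(y,r)$, in some other Riemannian three-manifold, such that
\begin{align*}
&\Rc\ge-r^{-2}\ \text{ on } B(y,r), && \vol B(y,r)\ge v_0r^3,\\
&d_{GH}\big(B(x,r),B(y,r)\big)\le\eps r, && |\vol B(x,r)-\vol B(y,r)|\le\eps r^3,
\end{align*}
where $d_{GH}$ is the pointed Gromov--Hausdorff distance. A metric satisfies condition $\cond$ on an open set $U$ if every ball of radius at most $1$ which is relatively compact in $U$ is $(v_0,\eps)$-modelled.
\end{definition}

The models of different balls need not be related to each other.

\begin{theorem}\label{thm_main}
For every $v_0>0$ there exist $K(v_0),v(v_0)>0$, and for every $\delta>0$ there exists $\eps(v_0,\delta)>0$, with the following property. If $(M^3,g_0)$ is complete and satisfies $\cond$, there is a smooth complete Ricci flow on $M\times[0,\eps^2]$ with $g(0)=g_0$ such that, for all $x\in M$ and $0<t\le\eps^2$,
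\[ \begin{array}{ll}
(a)& |\Rm g(x,t)|\le K/t,\ \text{ and }\ \vol_{g(t)}B_t(x,r)\ge vr^3\ \text{ for } 0<r\le\sqrt t,\\[2pt]
(b)& \Rc g(x,t)\ge-\delta/t,\\[2pt]
(c)& d_t(x,y)\le d_0(x,y)+\delta\sqrt t\ \text{ for } y\in B_0(x,\sqrt t).
\end{array} \]
\end{theorem}

By the Bishop--Gromov inequality, Hochard's theorem is the case where each ball is its own model. Smooth $L^\infty$-small perturbations of his metrics are also covered, and their scalar curvature can be arbitrarily negative. For a different kind of example, consider on $\R^3$ the metric
\[ ds^2+b(\log s)^2s^2g_{\mathbb S^2},\qquad b:\R\to[b_0,1],\quad b=1\text{ near }-\infty . \]
If $\sup|b'|$ is small, each ball is close to a ball in a smoothed cone of non-negative curvature, so $\cond$ holds with $v_0=b_0^2$. Yet $b$ may travel between $b_0$ and $1$ any number of times. The Bishop--Gromov inequality then fails by a factor close to $b_0^{-2}$, and the metric is not a small perturbation of one with $\Rc\ge-1$.

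\bigskip

Up to the values of the constants and a change of scale, the hypothesis of theorem \ref{thm_main} is equivalent to its conclusion.

\begin{theorem}\label{thm_converse}
For all $K\ge1$ and $v>0$ there exists $v_0>0$, and for every $\eps>0$ there exists $\delta>0$, with the following property. If a smooth complete Ricci flow on $M^3\times[0,T]$ satisfies $(a)$, $(b)$ and $(c)$, then every ball of radius at most $\sqrt T$ in $(M,g(0))$ is $(v_0,\eps)$-modelled.
\end{theorem}

Note that $(a)$, $(b)$ and $(c)$ do not mention the initial volume. The volume part of $\cond$ cannot be reduced to a lower bound, even if one only asks for the curvature estimate. We write $\omega=4\pi/3$.

\begin{proposition}\label{prop_example}
For all $\eps,K,T>0$ there is a smooth metric on the three-torus with the following properties. Every ball of radius $r\le1$ is $\eps r$-close to a Euclidean ball and has volume at least $(1-\eps)\omega r^3$, but the Ricci flow does not exist on $[0,T]$ with $|\Rm|\le K/t$.
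\end{proposition}

Our constants come from compactness arguments and are not effective. Section \ref{sec_pinching} uses a pinching inequality special to dimension three, and we leave open the following

\begin{question}
Does theorem \ref{thm_main} hold in higher dimensions, for models which satisfy the lower curvature bounds of \cite{BCW,La1}?
\end{question}

\section{The main estimate: controlled flows}

Flows and metrics are not assumed complete unless we say so. For an open subset $U$ of $(M,g_0)$ we write, as in \cite{Ho},
\[ (U)_r=\{x\in U\ |\ B_0(x,r)\text{ is relatively compact in }U\}. \]
For a flow defined on $U$, $d_t$ is the length distance of $(U,g(t))$ when $t>0$, and $d_0$ is the distance of $(M,g_0)$.

\begin{definition}
Given $K\ge1$ and $v>0$, a flow is $\delta$-controlled at $(x,t)$ if $(a)$, $(b)$ and $(c)$ hold at $(x,t)$.
\end{definition}

In the statements of this section, $K$ and $v$ are the constants of theorem \ref{thm_main}. That theorem follows from a local one.

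\begin{theorem}\label{thm_local}
There exist $\eps(v_0,\delta),A(v_0,\delta)>0$ with the following property. Suppose that $(M^3,g_0)$ satisfies $\cond$ on a relatively compact open set $U$, and let $T\le\eps^2$. Then there is a Ricci flow on $(U)_{A\sqrt T}\times[0,T]$ starting from $g_0$, which is $\delta$-controlled on $(U)_{2A\sqrt T}\times(0,T]$.
\end{theorem}

We also remove the curvature hypothesis on the initial region from the three-dimensional pseudo-locality theorem (\cite{Ho}, theorem 2.4).

\begin{theorem}\label{thm_pl}
There exist $\eps(v_0,\delta),A(v_0,\delta)>0$ with the following property. Let $g$ be a complete Ricci flow of bounded curvature on $M^3\times[0,T]$, such that $g(0)$ satisfies $\cond$ on an open set $U$. Then $g$ is $\delta$-controlled at $(x,t)$ whenever $0<t\le\min(T,\eps^2)$ and $x\in(U)_{A\sqrt t}$.
\end{theorem}

Finally, the initial metric may be collapsed, as long as it can be locally unwrapped.

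\begin{corollary}\label{cor_cover}
There exists $\eps(v_0,\delta)>0$ with the following property. Let $(M^3,g_0)$ be complete. Suppose that for each $x\in M$ there is a local isometry $(\tilde M,\tilde x)\to(M,x)$, where $\tilde M$ satisfies $\cond$ and $B(\tilde x,1)$ is relatively compact in $\tilde M$. Then there is a complete Ricci flow on $M\times[0,\eps^2]$ starting from $g_0$, with $|\Rm|\le K/t$ and $\Rc\ge-\delta/t$.
\end{corollary}

After a rescaling, this applies to three-manifolds with Ricci bounded covering geometry in the sense of \cite{HKRX}.

\subsection{Outline of the proof of theorem \ref{thm_local}}

We use Hochard's scheme, in the form given to it in \cite{ST2}. The flow is extended along a geometric sequence of times, on a domain which shrinks a little at each step. Each extension worsens the constant in the curvature bound, and an a priori estimate has to restore it. Our estimate is the following.

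\begin{proposition}\label{prop_main}
For all $v_0,\delta,K_1>0$ there exist $\eps,a>0$ with the following property. Suppose that $(M^3,g_0)$ satisfies $\cond$ on $U$. Let $g$ be a Ricci flow on $U\times[0,T]$, $T\le\eps^2$, with $g(0)=g_0$ and $|\Rm|\le K_1/t$. Then $g$ is $\delta$-controlled at $(x,t)$ whenever $0<t\le T$ and $x\in(U)_{a\sqrt t}$.
\end{proposition}

There is no initial curvature inequality to propagate, so we argue by induction on scales. We blow up at a point where control is about to be lost, and let $\eps\to0$ with $\delta$ fixed. The initial metrics converge to a space $X$ which is the initial datum of a flow $h$ with $\Rc\ge0$. The flows converge to a second flow $g$ on $X$, which is only $\delta$-controlled. We must show that $g$ has $\Rc\ge0$ and does not expand the distances of $X$.

The main difficulty is that infinitely many scales disappear in the limit, and errors could accumulate over them. We first rule this out when $X=\R^3$. The volume hypothesis gives a map to $\R^3$ which is almost isometric at all scales outside a set of small measure. We evolve this map by the heat equation, and apply an $L^2$ estimate on a space-time region which avoids the bad set.

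For general $X$ it follows that $g$ and $h$ agree at almost every point as $t\to0$. The $L^2$ estimate then shows that they agree to infinite order on the almost Euclidean part of $X$. We do not compare the two flows near the rest of $X$. There the scalar curvature of $g$ is of order $1/t$, and a pinching argument removes the negative Ricci curvature.

\bigskip

Section \ref{sec_limits} describes the limits and the $L^2$ estimate, and section \ref{sec_metric} constructs the coordinates. Proposition \ref{prop_main} is proved in section \ref{sec_proof}, and the flow is built in section \ref{sec_construction}. Section \ref{sec_converse} proves theorem \ref{thm_converse} and proposition \ref{prop_example}. Appendix A contains two barrier arguments. Appendix B states the known results we use, which are referred to as (B1)--(B7).

\section{Limits of controlled flows}\label{sec_limits}

Euclidean balls are written $\B(z,r)$, or $\B_r$ if $z=0$, and $|E|$ is Lebesgue measure. A ball of radius $r$ is \emph{$\sigma$-Euclidean} if it is $\sigma r$-close to $\B_r$. We pass to subsequences without comment.

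\subsection{Model flows}

Let $v_*=v_*(v_0)$ be the constant found in the next proof. A \emph{model flow} is a complete three-dimensional Ricci flow $(X,h(t))$, $t>0$, with $\Rc\ge0$ and $\vol B_t(y,r)\ge v_*r^3$ for all $y,r,t$. By (B2) it satisfies $|\Rm|\le K_*/t$, with $K_*=K_*(v_*)\ge1$. By (B1) its distances increase, as $t\to0$, to a distance $d$ inducing the topology of $X$. We call $(X,d)$ a \emph{model space}. Model spaces are non-collapsed limits of manifolds with $\Rc\ge0$, and they form a compact, scale invariant class.

\begin{lemma}\label{lem_model}
Let $(M_i,g_i,x_i)$ be such that all balls $B(y,r)$ with $d(x_i,y)+r\le L_i$ are $(v_0,\eps_i)$-modelled, where $L_i\to\infty$ and $\eps_i\to0$. Then a subsequence converges in the pointed Gromov--Hausdorff sense to a model space, and the volume measures converge to $\HH$.
\end{lemma}

\begin{proof}
Choose $R_i\le L_i$ with $R_i\to\infty$ and $\eps_iR_i\to0$, and let $B(y_i,R_i)$ be a model of $B(x_i,R_i)$. The flows which (B2) provides on these models have $\Rc\ge-CR_i^{-2}$ and $|\Rm|\le C/t$. By Bishop--Gromov they satisfy $\vol B_t(y_i,r)\ge v_*r^3$ for $r\le R_i/2$, with $v_*=v_*(v_0)$. Hamilton's compactness theorem gives a model flow in the limit. By the distance estimate in (B2), its model space $X$ is the limit of the $B(y_i,R_i)$, hence of the $M_i$.

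Let $p_i\in M_i$ converge to $p\in X$ and fix $r$. The models of $B(p_i,r)$ converge to $B(p,r)$, so $\vol B(p_i,r)\to\HH(B(p,r))$ by (B6). Any weak limit of the volume measures therefore agrees with $\HH$ on balls. It equals $\HH$ by Vitali's covering theorem.
\end{proof}

\subsection{Compactness}

Until the end of section \ref{sec_metric}, $K\ge1$ and $v>0$ are arbitrary, and constants may depend on them. We always take $\delta\le1/4$. In a region where a flow is $\delta$-controlled, (B1) and the sum of $(c)$ along a geodesic give
\begin{equation}\label{eq_dist}
d_0-\beta\sqrt{Kt}\le d_t\le(1+\delta)d_0+\delta\sqrt t .
\end{equation}
A \emph{$\delta$-flow} is a triple $(X,d,g)$, where $g$ is a complete Ricci flow on $X^3\times(0,1]$, $d$ is a length distance inducing the topology of $X$, and $(a)$, $(b)$ and \eqref{eq_dist} hold with $d$ in place of $d_0$. A \emph{controlled sequence} is a sequence of smooth pointed flows $(U_i,g_i(t),x_i)$, $0\le t\le1$, such that $B_0(x_i,L_i)$ is relatively compact in $U_i$, $L_i\to\infty$, and $g_i$ is $\delta_i$-controlled on $B_0(x_i,L_i)\times(0,1]$.

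\begin{lemma}\label{lem_compact}
A controlled sequence with $\delta_i\to\delta$ subconverges to a pointed $\delta$-flow $(X,d,g)$, in the following sense. There are pointed embeddings $\Phi_i$ of an exhaustion of $X$ into $U_i$, whose images eventually contain $B_0(x_i,R)$ for each $R$, such that $\Phi_i^*g_i\to g$ smoothly and $\Phi_i^*d_0\to d$ uniformly on compact sets. The same holds for sequences of $\delta_i$-flows.
\end{lemma}

\begin{proof}
By $(a)$ and \eqref{eq_dist}, Hamilton's theorem gives $X$, $g$ and $\Phi_i$, and the images contain the stated balls. The first inequality of \eqref{eq_dist}, for small $t$, makes the functions $\Phi_i^*d_0$ asymptotically equicontinuous. They subconverge to a continuous pseudo-distance $d$ which satisfies \eqref{eq_dist}. By $(b)$,
\[ d_1\le t^{-\delta}d_t\le t^{-\delta}(2d+\sqrt t), \]
so $d_1\le3d^{1-2\delta}$ when $d\le1$. Thus $d$ is a distance inducing the topology. It is a length distance because $(X,d)$ is the Gromov--Hausdorff limit of the initial metrics.
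\end{proof}

We call $(X,d,g)$ \emph{trivial} if $g$ is the static flow on $\R^3$ and $d$ is its distance.

\begin{lemma}\label{lem_flat}
\begin{itemize}
\item[(i)] A $0$-flow with $(X,d)=\R^3$ is trivial.
\item[(ii)] For all $\sigma_1,L>0$ there exists $\sigma_2>0$ with the following property. Let $(X,d,g)$ be a $\delta$-flow on a model space, with $\delta\le\sigma_2$. If $\Sc(x,t)<\sigma_2/t$, then every ball $B(y,r)$ of $(X,d)$ with $d(x,y)\le2L\sqrt t$ and $r\le L\sqrt t$ is $\sigma_1$-Euclidean.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq_dist} the blow-down of $g(t)$ is $\R^3$. Since $\Rc\ge0$, $g(t)$ is Euclidean by (B6). Hence $g$ is static, and $d_t=d$.

(ii) Otherwise, rescaling to $t=1$ and letting $\sigma_2\to0$, we get a $0$-flow on a model space with $\Sc(x,1)=0$. By the strong maximum principle it is flat and static, so $d_t=d$. It has Euclidean volume growth, so it is $\R^3$. By (B6), the volume ratios of all the balls in question tend uniformly to $\omega$, and these balls are eventually $\sigma_1$-Euclidean.
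\end{proof}

\subsection{An $L^2$ estimate}

The point of the next estimate is that it contains no term of order $1/t$. The use of the operator $\partial_t-\Delta-\Sc$ to absorb such terms goes back to \cite{BCW}. For related stability estimates see \cite{DSS2,CLL}.

\begin{lemma}\label{lem_energy}
Let $h$ be a three-dimensional Ricci flow with $\Rc\ge0$, and let $p$ solve $\heat p=\Sc\, p$ with $1\le p\le\Lambda$. There exist $\eta_0(\Lambda),C(\Lambda)>0$ and a function $q$, $C^{-1}\le q\le C$, with the following property. Let $\chi\ge0$ be Lipschitz and compactly supported in space. Suppose that $h+e$ solves the Ricci--DeTurck equation with background $h$ near the support of $\chi$, with $|e|\le\eta_0$. Then
\[ \frac{d}{dt}\int|e|^2\chi^2q\,dV_{h(t)}\le C\int|e|^2\big(|\nabla\chi|^2+\chi|\partial_t\chi|\big)\,dV_{h(t)} . \]
\end{lemma}

\begin{proof}
Work in an orthonormal basis in which $e$ is diagonal, with eigenvalues $e_i$. The sectional curvatures are $\frac12(\Rc_{ii}+\Rc_{jj}-\Rc_{kk})$, where $\{i,j,k\}=\{1,2,3\}$. This gives
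\[ \Sc|e|^2-2\Rm(e,e)=\sum_i\Rc_{ii}\,(e_j+e_k-e_i)^2\ge0 . \]
Since also $|\Rm|\le C\Sc$, (B7) yields
\[ \partial_t|e|^2\le(h+e)^{jk}\nabla_j\nabla_k|e|^2-(2-C\eta_0)|\nabla e|^2+(2+C\eta_0)\Sc|e|^2 . \]
Define $\kappa\in(0,1)$ by $(1+\kappa)^2=\Lambda/(\Lambda-\frac12)$, and put $q=(p-\frac12)^{-1/(1+\kappa)}$. Direct differentiation gives
\[ \heat q\le-\big((1+\kappa)\Sc+(2+\kappa)|\nabla\log q|^2\big)q . \]
Write $P=|\nabla e|$ and $Q=|e||\nabla\log q|$. We use $\partial_tdV=-\Sc dV$ and integrate both second order terms by parts once:
\begin{align*}
\frac{d}{dt}\int|e|^2\chi^2q\le{}&\int\chi^2q\Big(-2(P-Q)^2-\kappa Q^2+C\eta_0(P^2+Q^2)+(C\eta_0-\kappa)\Sc|e|^2\Big)\\
&+C\int q\Big(\chi|\nabla\chi||e|(P+Q)+\chi|\partial_t\chi||e|^2\Big).
\end{align*}
We have $2(P-Q)^2+\kappa Q^2\ge\frac\kappa3(P^2+Q^2)$. Take $C\eta_0\le\kappa/6$ and apply Young's inequality.
\end{proof}

\section{A metric lemma}\label{sec_metric}

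Let $F$ be a smooth map from an oriented Riemannian three-manifold to $\R^3$, whose components satisfy $|\nabla F^j|\le1$, and let $J$ be its Jacobian. The matrix $G^{jk}=\langle\nabla F^j,\nabla F^k\rangle$ has trace at most $3$ and determinant $J^2$. Hence
\begin{equation}\label{eq_hadamard}
|J|\le1,\qquad|G-I|^2\le C(1-J).
\end{equation}
Over a ball where $F$ is proper and has degree one, the measure
\[ \nu=F_*\big((1-J)\,dV\big)=F_*dV-dz \]
is therefore non-negative. We measure the distortion of $F$ by
\[ D(z,r)=\frac1r\sup\Big\{\big||F(y)-F(y')|-d(y,y')\big|\ :\ y,y'\in F^{-1}(\B(z,r))\Big\}. \]

The next lemma is a multi-scale form of Lipschitz-volume rigidity (compare \cite{LW}). Its isoperimetric step is inspired by section 4 of \cite{Ho}.

\begin{lemma}\label{lem_metric}
For every $0<\eta<1/10$ there exists $0<\sigma(\eta,v_0)<\eta/10$ with the following property. Let $B(x,1/\sigma)$ be an oriented ball such that all balls $B(y,r)$ with $d(x,y)+r\le1/\sigma$ are $(v_0,\sigma)$-modelled. Let $F:B(x,1/\sigma)\to\R^3$ be smooth, with $F(x)=0$ and $|\nabla F^j|\le1$. Suppose that $F$ changes distances by at most $\sigma$ and has degree one over $\B_{1/(2\sigma)}$. Then there is a closed set $Z\subset\overline{\B}_{1/\eta}$ with $|\B_{1/\eta}\setminus Z|\le\eta$, such that
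\[ D(z,r)\le\eta,\qquad\nu(\B(z,r))\le r^3\qquad\text{for all } z\in Z,\ 0<r\le1/\eta . \]
\end{lemma}

\begin{proof}
Fix $\eta$ and consider a sequence of such data with $\sigma_i\to0$.

\step{i} By lemma \ref{lem_model}, the mass of $\nu_i$ on each bounded set tends to zero. Choose $R_i\to\infty$ slowly, and positive $\kappa_i\to0$ with $\nu_i(\B_{2R_i})\le\kappa_i^2$. Set
\[ Z_i=\{z\in\overline\B_{1/\eta}\ |\ \nu_i(\B(z,r))\le\kappa_ir^3\text{ for all }r\le R_i\}. \]
This set is closed, and $|\B_{1/\eta}\setminus Z_i|\le C\kappa_i$ by the Hardy--Littlewood maximal inequality. It remains to bound $D$ on $Z_i$ for large $i$.

Suppose that $D(z_i,r_i)>\eta$ with $z_i\in Z_i$. Since $D(z,r)\le\sigma_i/r$, all such radii tend to zero. We may thus choose $r_i$ so that $D(z_i,r)\le\eta$ for $2r_i\le r\le R_i$. Pick $y_i\in F_i^{-1}(z_i)$, and rescale source and target by $1/r_i$ about $y_i$ and $z_i$. By lemma \ref{lem_model} the sources converge, with their measures, to a model space $(Y,y)$. The maps converge to a map $F:Y\to\R^3$ with $1$-Lipschitz components. Preimages of bounded sets are uniformly bounded, and the rescaled $\nu_i$ tend to zero on bounded sets. Hence $F$ is proper, $F_*\HH=dz$, and $\int_{B(y_i,s)}(1-J_i)\to0$ for each $s$.

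\step{ii} We show that $Y=\R^3$. For almost every $s$, the degree of $F_i|_{B(y_i,s)}$ is an integer valued function of bounded variation on $\R^3$. Its integral is $\int_{B(y_i,s)}J_i$, and its total variation is at most the area of $F_i|_{\partial B(y_i,s)}$. The Euclidean Sobolev inequality and \eqref{eq_hadamard} give
\[ 3\omega^{1/3}\Big|\int_{B(y_i,s)}J_i\Big|^{2/3}\le\int_{\partial B(y_i,s)}\big(1+C\sqrt{1-J_i}\big). \]
Integrate in $s$ and let $i\to\infty$. The positive function $V(s)=\HH(B(y,s))$ satisfies
\[ V(s)-V(s')\ge3\omega^{1/3}\int_{s'}^sV^{2/3}\qquad\text{for } 0<s'<s . \]
So $V(s)\ge\omega s^3$, and $Y=\R^3$ by (B6).

\step{iii} The map $F:\R^3\to\R^3$ is proper and preserves measure, so it is onto. For every ball $\B$, the area formula gives $|\B|\le\int_{F^{-1}(\B)}|J|\le|F^{-1}(\B)|=|\B|$. Thus $|J|=1$ and $dF$ is orthogonal almost everywhere, and $F$ is $1$-Lipschitz. For all $y'$ and $s$, the open set $F^{-1}(\B(F(y'),s))$ contains $\B(y',s)$ and has the same measure, so it lies in the closure of that ball. Hence $F$ is an isometry. This contradicts $D(z_i,r_i)>\eta$.
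\end{proof}

Letting $r\to0$, we see that each $z\in Z$ has exactly one preimage, at which
\begin{equation}\label{eq_onZ}
|G-I|\le C\eta,\qquad J>0 .
\end{equation}
The sign follows from the degree.

\subsection{Coordinates for the flow}\label{sec_coord}

Consider a controlled sequence whose limit has $(X,d)=\R^3$, with the origin as base point. Choose $R_i\to\infty$ so slowly that $20R_i\le L_i$ and that $\Phi_i^{-1}$ changes distances by $o(1)$ on $B_0(x_i,3R_i)$. Replace each component $f$ of $\Phi_i^{-1}$ by $\inf_{y}(f(y)+d_0(y,\cdot))$, the infimum being over this ball. After smoothing, we get maps $F_i$ with $1$-Lipschitz components and $F_i(x_i)=0$, which differ from $\Phi_i^{-1}$ by $o(1)$. They have degree one for the orientation given by $\Phi_i$.

Take smooth domains $B_0(x_i,R_i)\subset\Omega_i\subset B_0(x_i,2R_i)$. Following \cite{DSS1}, we solve $\partial_tu_i=\Delta_{g_i(t)}u_i$ on $\Omega_i\times[0,1]$, with $u_i=F_i$ on the parabolic boundary. For $y\in\Omega_i$, compare $u_i^j$ with $F_i^j(y)\pm\psi$, where $\psi$ is the function of lemma \ref{lem_barrier} centered at $y$. This gives
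\begin{equation}\label{eq_uF}
|u_i(y,t)-F_i(y)|\le C_2\sqrt t,\qquad C_2=2C_1(K).
\end{equation}
We drop the index $i$ when possible, and write $u_t=u(\cdot,t)$.

\begin{lemma}\label{lem_coord}
For every $\eta_0>0$ there exist $\delta_1,\eta_1>0$ with the following property. Let $\delta_i\le\delta_1$ and $\eta\le\eta_1$, and suppose that the balls $B_0(y,r)$ with $d_0(x_i,y)+r\le L_i$ are $(v_0,\sigma(\eta,v_0))$-modelled. For $i$ large, let $Z$ be given by lemma \ref{lem_metric}, and put
\[ \rho(z)=\operatorname{dist}(z,Z),\qquad W_t=\{\rho<2\sqrt t\}. \]
Then for $0<t\le1$ the map $u_t:u_t^{-1}(W_t)\to W_t$ is a diffeomorphism, and $e=(u_t)_*g(t)-g_{\R^3}$ satisfies $|e|\le\eta_0$ on $W_t$.
\end{lemma}

\begin{proof}
Let $z\in Z$ and $y=F^{-1}(z)$. By \eqref{eq_uF} and the bound on $D$, the set $u_t^{-1}(\B(z,2\sqrt t))$ lies in $B_0(y,(C_2+3)\sqrt t)$. So it suffices to show that $u_t$ embeds this ball, that the image contains $\B(z,2\sqrt t)$, and that $|e|\le\eta_0$ there.

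Suppose this fails along a sequence with $\delta_1,\eta_1\to0$. Rescale by $1/\sqrt t$ about $y$ and $z$. The flows converge to a $0$-flow, and the maps $F$ converge to an isometry onto $\R^3$. The limit is trivial by lemma \ref{lem_flat}. The maps $u$ converge, smoothly for positive times, to a solution of the Euclidean heat equation within $C_2\sqrt t$ of the identity. This solution is the identity, which is a contradiction.
\end{proof}

The union of the sets $W_t\times\{t\}$ is a parabolic analogue of the stopping time regions of David and Semmes \cite{DS}. On it, $g_{\R^3}+e$ solves the Ricci--DeTurck equation with Euclidean background. Fix a smooth non-increasing function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[\frac32,\infty)$, and set $\xi(z,t)=\zeta(\rho(z)/\sqrt t)$. The quantity $|\nabla\xi|^2+|\partial_t\xi|$ is at most $C/t$, and vanishes unless $\rho^2/4\le t\le\rho^2$. Therefore
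\begin{equation}\label{eq_cutoff}
\int_0^1\int_{\B_{1/\eta}}\big(|\nabla\xi|^2+|\partial_t\xi|\big)\,dz\,dt\le C|\B_{1/\eta}\setminus Z|\le C\eta .
\end{equation}

\section{Proof of proposition \ref{prop_main}}\label{sec_proof}

In this section and the next we set
\[ K=2K_*,\qquad v=v_*/2 . \]
An \emph{admissible} $\delta$-flow is the limit of a controlled sequence with $\delta_i=\delta$, whose initial metrics satisfy the hypothesis of lemma \ref{lem_model}. Its underlying space is a model space. By a diagonal argument, every blow-up limit of an admissible $\delta$-flow is admissible. The core of the proof is the following rigidity statement.

\begin{proposition}\label{prop_rigid}
There exists $\delta_0(v_0)>0$ such that every admissible $\delta$-flow with $\delta\le\delta_0$ satisfies $\Rc\ge0$ and $d_t\le d$.
\end{proposition}

\subsection{Tangent flows at regular points}

Let $\delta_1$ be given by lemma \ref{lem_coord}, for the constant $\eta_0(1)$ of lemma \ref{lem_energy}.

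\begin{lemma}\label{lem_tangent}
An admissible $\delta$-flow with $\delta\le\delta_1$ and $(X,d)=\R^3$ is trivial.
\end{lemma}

\begin{proof}
Fix $\eta\le\eta_1$ and put $R=1/\eta$. For large $i$ lemma \ref{lem_coord} applies. Set
\[ \chi=\xi\cdot\big(\exp(-|z|)-\exp(-R)\big)_+,\qquad E(t)=\int|e|^2\chi^2\,dz . \]
Lemma \ref{lem_energy}, with $p=1$ and hence $q$ constant, gives
\[ E'\le CE+CR^3\exp(-2R)+C\int_{\B_R}\big(|\nabla\xi|^2+|\partial_t\xi|\big)\,dz . \]
As $t\to0$ with $i$ fixed, $\xi$ tends to the indicator function of $Z$, and $u_t\to F$ smoothly on compact subsets of $\Omega_i$. So $\limsup_{t\to0}E\le C\eta^2$ by \eqref{eq_onZ}. With \eqref{eq_cutoff} we get
\[ E(t)\le C\big(\eta+R^3\exp(-2R)\big)\qquad\text{for } 0<t\le1, \]
where $C$ is independent of $i$ and $\eta$.

We have $\rho\le C\eta^{1/3}$ on $\B_{R/2}$. So for fixed $t$ and small $\eta$, $\xi=1$ on any given bounded set. The maps $u_i\circ\Phi_i$ do not depend on $\eta$, and converge smoothly for $t>0$ to a solution $u$ of the heat equation. Letting $i\to\infty$ and then $\eta\to0$, we find $u_t^*g_{\R^3}=g(t)$. Since $g(t)$ is complete, $u_t$ is an isometry onto $\R^3$. In particular $\partial_tu=\Delta u=0$, and $u_t$ is the identity by \eqref{eq_uF}.
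\end{proof}

\subsection{Comparison with the model flow}

Let $(X,d,g)$ be an admissible $\delta$-flow, and let $h$ be a model flow with model space $(X,d)$. The smooth structures of $g$ and $h$ may differ. We denote by $\lambda_1\le\lambda_2\le\lambda_3$ the Ricci eigenvalues of $g$.

Two flows with the same initial distance are compared in \cite{DSS2,FLS}, under lower curvature bounds on both. Here $g$ has no such bound, and we do not yet know that $d_t\to d$. Lemma \ref{lem_tangent} takes the place of these hypotheses.

\begin{lemma}\label{lem_compare}
There exists $0<\sigma_1(v_0)\le\delta_1$ with the following property. Suppose that $\delta\le\sigma_1$, and that all balls $B(y,r)$ with $y\in B(x_0,r_0)$ and $r\le r_0$ are $\sigma_1$-Euclidean. Then for every $m$, $(\lambda_1)_-=O(t^m)$ as $t\to0$, uniformly near $x_0$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small, depending on $v_0$, and put $t_0=\sigma_1\min(r_0^2,1)$.

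\step{i} We first smooth the identity map. Let $x\in B(x_0,r_0/2)$ and $t\le t_0$, and take $\sigma_1$ small. By lemmas \ref{lem_compact} and \ref{lem_flat}(i), both flows are smoothly close to the static Euclidean flow at scale $\sqrt t$ around $(x,t)$. In the corresponding charts, the identity of $X$ is uniformly close to an isometry. Let $\phi_t(x)$ be the $h(t)$-center of mass of the measure
\[ \zeta\big(d_{g(t)}(x,y)/\sqrt t\big)\,dV_{g(t)}(y). \]
By the implicit function theorem $\phi$ is smooth in $(x,t)$. Its derivatives depend continuously on the two flows in the smooth topology, and on the map between them in the uniform topology. For an isometry of $\R^3$ the construction returns that isometry. So for $\sigma_1$ small,
\[ d_{h(t)}(\phi_t(x),x)\le\eta\sqrt t,\qquad|\phi_t^*h(t)-g(t)|\le\eta,\qquad|\partial_t\phi|+|\nabla d\phi|\le\eta/\sqrt t . \]

At a regular point $y$ of $X$, all blow-ups of $g$ are trivial by lemma \ref{lem_tangent}, and those of $h$ are trivial by lemma \ref{lem_flat}(i). The same continuity then gives
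\begin{equation}\label{eq_ae}
\sup_{B(y,\sqrt t)}|\phi_t^*h(t)-g(t)|\to0\quad\text{as }t\to0,\qquad\text{for almost every }y\in B(x_0,r_0/2).
\end{equation}

\step{ii} Next we fix the gauge. Take a domain $B(x_0,r_0/3)\subset\Omega\subset\subset B(x_0,r_0/2)$, smooth for the structure of $g$. For $0<s<t_0$, let $u$ solve the harmonic map heat flow from $(\Omega,g(t))$ to $(X,h(t))$ for $t\ge s$, with $u=\phi$ on the parabolic boundary. Put $w=d_{h(t)}(u,\phi)^2$. We may assume $|\Rm h|\le\eta/t$ in the region concerned. As long as $w\le t$, the second variation formula gives
\[ \nabla^2d_{h(t)}^2\big((V,V'),(V,V')\big)\ge|V-V'|^2-C\eta(|V|^2+|V'|^2)\ge-C\eta|V'|^2 \]
at the pair $(u,\phi)$, where $V$ and $V'$ are compared by parallel transport. Distances in $h(t)$ do not increase with $t$. Hence $\heat w\le C\eta$, and the maximum principle yields $w\le C\eta t$.

So $u$ stays within $C\sqrt{\eta t}$ of $\phi$. In the charts of step (i) the Christoffel symbols of $h$ are small, and the estimates of (B7) apply. They show that $u$ exists up to time $t_0$. They also give scale invariant $C^{1,\alpha}$ bounds on $B(x_0,r_0/4)\times[s,t_0]$, and bounds on all derivatives for $t\ge2s$, independently of $s$. By interpolation, $u_t$ is $C^1$-close to an isometry in each chart.

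Two points with the same image lie in a common chart. Therefore $u_t$ embeds $B(x_0,r_0/4)$, and its image contains $B(x_0,r_0/5)$. On the latter ball, $h+e=(u_t)_*g(t)$ solves the Ricci--DeTurck equation with background $h$. By choosing $\eta$ we make $|e|$ as small as we wish.

\step{iii} By (B5), the solution of $\heat p=\Sc\,p$ along $h$ with $p(\cdot,s)=1$ satisfies $1\le p\le\Lambda(v_0)$. We choose $\eta$ so that $|e|\le\eta_0(\Lambda)$. Let
\[ B^k=B\big(x_0,(1+2^{-k})r_0/10\big),\qquad E_k(t)=\int_{B^k}|e|^2\,dV_{h(t)} . \]
Since $d_{h(t)}\le d$, we have $dV_{h(t)}\le\HH$. Thus $E_0$ is bounded. By \eqref{eq_ae} and dominated convergence, its initial value $E_0(s)$ tends to zero with $s$.

Apply lemma \ref{lem_energy} with a time independent cut-off function, supported in $B^k$ and equal to $1$ on $B^{k+1}$. Its gradient is bounded uniformly in $t$, because $h(t)\ge h(1)$. We obtain
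\[ E_{k+1}(t)\le CE_0(s)+C_k\int_s^tE_k,\qquad\text{hence}\qquad E_k(t)\le C_k'\big(E_0(s)+t^k\big), \]
with constants independent of $s$. For $t\ge2s$, interpolation with the bounds on higher derivatives gives
\[ |e|+\sqrt t\,|\nabla e|+t|\nabla^2e|\le C\big(t^{-3/2}E_k(t)\big)^{1/4}\qquad\text{on } B(x_0,r_0/20). \]
Now $h+e$ is locally isometric to $g(t)$, and $\Rc h\ge0$. Letting $s\to0$, we get $(\lambda_1)_-\le C_k''t^{k/4-2}$ on $B(x_0,r_0/40)$, for every $k$.
\end{proof}

\subsection{Pinching of the Ricci tensor}\label{sec_pinching}

We use the quantities $P_\alpha=\lambda_1+\alpha\Sc$, $0\le\alpha\le1$. Pinching quantities of this kind appear in \cite{CXZ}. The evolution equation of the Ricci tensor gives, in the barrier sense,
\[ \heat P_\alpha\ge\lambda_1(\lambda_2+\lambda_3)+(\lambda_2-\lambda_3)^2+2\alpha|\Rc|^2 . \]
Since $2|\Rc|^2\ge2\lambda_1^2+(\Sc-\lambda_1)^2$, the right-hand side is at least
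\[ \alpha\Sc^2+(1-2\alpha)\lambda_1\Sc+(3\alpha-1)\lambda_1^2 . \]
Substituting $\lambda_1=P_\alpha-\alpha\Sc$, we obtain, with a numerical constant $C$,
\begin{equation}\label{eq_pinch}
\heat P_\alpha\ge\alpha^2(1+3\alpha)\Sc^2-C|\Rm||P_\alpha| .
\end{equation}

\begin{proof}[Proof of proposition \ref{prop_rigid}]
By \eqref{eq_pinch}, $\ell_\alpha=(P_\alpha)_-$ satisfies $\heat\ell_\alpha\le\frac\gamma t\ell_\alpha$ where it is positive, with $\gamma=CK$. Let $L=L_0(\gamma,K)$ be given by lemma \ref{lem_max}, and let $\sigma_2$ be given by lemma \ref{lem_flat}(ii) for $\sigma_1$ and $L$. Set $\delta_0=\min(\sigma_1,\sigma_2,1/4)$ and
\[ \mathcal S=\{(x,t)\in X\times(0,1]\ |\ \Sc(x,t)\ge\sigma_2/t\}. \]

\step{i} If $\ell_\alpha$ vanishes on $\mathcal S$, it vanishes everywhere. Indeed, $S=\sup t\ell_\alpha$ is finite. Let $(x,t)\notin\mathcal S$. By lemmas \ref{lem_flat}(ii) and \ref{lem_compare}, $\ell_\alpha\le4(\lambda_1)_-$ vanishes to infinite order at time zero, uniformly on the compact ball $\overline B(x,L\sqrt t)$. After rescaling, lemma \ref{lem_max} gives $t\ell_\alpha(x,t)\le S\exp(-L)$. Hence $S\le S\exp(-L)$, and $S=0$.

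\step{ii} Let $\alpha=\sup_{\mathcal S}(\lambda_1)_-/\Sc$, with $\alpha=0$ if $\mathcal S$ is empty. By $(b)$, $\alpha\le\delta/\sigma_2\le1$. By step (i), $P_\alpha\ge0$ everywhere.

Suppose that $\alpha>0$. Take points $(x_j,t_j)\in\mathcal S$ approaching the supremum, rescale so that $t_j=1$, and pass to a limit. The limit flow has $P_\alpha\ge0$ for $t\le1$, while $P_\alpha=0$ and $\Sc\ge\sigma_2$ at some point $(x,1)$. At this minimum the right-hand side of \eqref{eq_pinch} is positive, which is impossible. Therefore $\alpha=0$, that is, $\Rc g\ge0$.

\step{iii} The distances $d_t$ now increase, as $t\to0$, to a distance $d^0$. It satisfies $d^0\le(1+\delta)d$ by \eqref{eq_dist}, and $d^0\le d_t+\beta\sqrt{Kt}$ by (B1). Let $x$ be a regular point, fix $0<\tau<1$, and put $r=d(x,y)$ and $t=\tau^2r^2$. Lemma \ref{lem_tangent} gives $d_t(x,y)=r+o(r)$ as $y\to x$. Since $\tau$ is arbitrary,
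\[ \limsup_{y\to x}\frac{d^0(x,y)}{d(x,y)}\le1 . \]
So each function $d^0(x',\cdot)$ is Lipschitz on $(X,d)$, with pointwise Lipschitz constant at most $1$ almost everywhere. By (B6) it is $1$-Lipschitz. Hence $d_t\le d^0\le d$.
\end{proof}

\subsection{Induction on scales}

\begin{proof}[Proof of proposition \ref{prop_main}]
We may assume $\delta\le\delta_0$.

\step{i} We claim that there exist $\eps$ and $L$ with the following property. If $x\in(U)_{L\sqrt t}$ and $g$ is $\delta$-controlled on $B_0(x,L\sqrt t)\times(0,t/2]$, then $g$ is $\delta$-controlled at $(x,t)$.

Otherwise take counterexamples with $\eps_i\to0$ and $L_i\to\infty$, and rescale so that $t_i=2$. On $(0,1]$ they converge to an admissible $\delta$-flow $(X,d,g)$. By proposition \ref{prop_rigid} it has $\Rc\ge0$ and $d_t\le d$. Because $|\Rm|\le K_1/t$, the smooth convergence extends to the interval $[1,2]$, where the limit is complete with bounded curvature. By Hamilton's maximum principle, $\Rc\ge0$ and hence $d_t\le d$ hold up to time $2$.

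The difference $d-d_t$ is bounded, so $g(t)$ has the same blow-downs as a model flow of $X$. Volume convergence and Bishop--Gromov give $\vol B_t(y,r)\ge v_*r^3=2vr^3$ for all $y,r,t$. By (B2), $|\Rm|\le K_*/t=K/(2t)$. Thus the limit satisfies each of $(a)$, $(b)$ and $(c)$ at time $2$ with a definite margin. So $g_i$ is $\delta$-controlled at $(x_i,2)$ for large $i$, which proves the claim.

\step{ii} Take $a=4L$. Suppose that $g$ is not $\delta$-controlled at a point $(x_0,t_0)$ with $x_0\in(U)_{a\sqrt{t_0}}$. Step (i) produces points $(x_k,t_k)$ at which $g$ is not $\delta$-controlled, with $t_{k+1}\le t_k/2$ and $d_0(x_k,x_{k+1})<L\sqrt{t_k}$. All the balls $B_0(x_k,L\sqrt{t_k})$ lie in $B_0(x_0,a\sqrt{t_0})$, so the process never stops. But $g$ is smooth up to $t=0$, and $v\le\omega/2$. It is therefore $\delta$-controlled on this relatively compact ball for all small times, a contradiction.
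\end{proof}

\section{Construction of the flow}\label{sec_construction}

\begin{proof}[Proof of theorem \ref{thm_local}]
Let $c_0,C_0$ be the constants of (B3). Put $K_1=2C_0K$, and let $\eps,a$ be given by proposition \ref{prop_main}. Set $t_k=(1+c_0/K)^kT$ for $k\le0$. If $k$ is negative enough, (B3) gives a flow on $U_k\times[0,t_k]$, with $U_k=U$, which starts from $g_0$ and satisfies $|\Rm|\le K_1/t$.

Suppose that such a flow is defined on $U_k\times[0,t_k]$ for some $k<0$. By proposition \ref{prop_main}, $|\Rm g(t_k)|\le K/t_k$ on $V=(U_k)_{a\sqrt{t_k}}$. Apply (B3) to $(V,g(t_k))$ with $r=\sqrt{t_k/K}$. This continues the flow up to time $t_{k+1}$, with $|\Rm|\le C_0K/t_k\le K_1/t$, at all points $x$ such that $B_{t_k}(x,r)$ is relatively compact in $V$. By (B1), these points include
\[ U_{k+1}=(U_k)_{a'\sqrt{t_k}},\qquad a'=a+2+\beta\sqrt K . \]
Put $A=a'\sum_{k\le0}(1+c_0/K)^{k/2}$. Then $U_0$ contains $(U)_{A\sqrt T}$. One more application of proposition \ref{prop_main}, on $(U)_{A\sqrt T}$, gives the estimates.
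\end{proof}

\begin{proof}[Proof of theorem \ref{thm_main}]
Apply theorem \ref{thm_local} to an exhaustion of $M$, with $T=\eps^2$. By (B4) and Shi's local estimates, the resulting flows subconverge smoothly on compact subsets of $M\times[0,\eps^2]$. By (B1), the balls $B_t(x,r)$ stay in fixed compact sets. Hence the limit is complete and satisfies $(a)$, $(b)$ and $(c)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_pl}]
Run the same induction on the given flow, with the time $t$ in place of $T$. It starts because the curvature is bounded. At each step, $(a)$ allows us to use the pseudo-locality theorem in (B4) in place of (B3), with constants $c_0,C_0$ which now depend on $v$. It gives $|\Rm|\le C_0K/t_k$ on $U_{k+1}\times[t_k,t_{k+1}]$, as required.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor_cover}]
Decrease $\eps$ so that $2a\eps\le1$. Consider a flow on $U$ with $|\Rm|\le K_1/t$, and let $x\in(U)_{2a\sqrt t}$. Pull the flow back to $B(\tilde x,2a\sqrt t)$ and apply proposition \ref{prop_main} there. We get $|\Rm|\le K/t$ and $\Rc\ge-\delta/t$ at $(x,t)$. The construction above needs only the first of these bounds, so it goes through with $2a$ in place of $a$.
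\end{proof}

\section{Optimality of the hypothesis}\label{sec_converse}

\begin{proof}[Proof of theorem \ref{thm_converse}]
Here $K$ and $v$ are again arbitrary.

\step{i} For $r\le\sqrt T$, let $B'(x,r)$ be the ball of center $x$ and radius $r$ in $(M,g(\delta r^2))$. It has $\Rc\ge-r^{-2}$, and by \eqref{eq_dist} it is $C\sqrt\delta\,r$-close to $B_0(x,r)$.

In a $0$-flow, the unit ball of $(X,d)$ contains $B_t(x,\sqrt t)$ for $\sqrt t=(1+\beta\sqrt K)^{-1}$, and $\HH\ge dV_{g(t)}$. By lemma \ref{lem_compact} and (B6), it follows that $\vol B'(x,r)\ge v_0r^3$ for small $\delta$, where $v_0=\frac v2(1+\beta\sqrt K)^{-3}$. It remains to show that
\[ m(x,r)=r^{-3}\,|\vol B_0(x,r)-\vol B'(x,r)|\le\eps \]
when $\delta$ is small. We use lemma \ref{lem_coord} with a small numerical $\eta_0$ and a small $\eta\le\eta_1$, both independent of $\eps$. We may assume $\eps\le\sigma(\eta,v_0)$.

\step{ii} Suppose there are flows with $\delta_i\to0$ containing balls with $m(x_i,r_i)>\eps$. If there is another such ball, of radius at most $r_i/2$ and centered in $B_0(x_i,ir_i)$, we pass to it. This process stops, because $g_i(0)$ is complete and $m(x,r)\to0$ locally uniformly as $r\to0$. Rescale so that $r_i=1$.

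The flows converge to a $0$-flow $(X,d,g)$, and $X$ is a non-collapsed limit of manifolds with $\Rc\ge0$. By (B6), the initial volumes converge to a measure $\mu$ with $|\mu(B)-\HH(B)|\le\eps r^3$ for all balls $B$ of radius $r<1/2$. Hence $\mu$ has a bounded density with respect to $\HH$. On the unit ball about the base point, whose measure is at most $\omega$, the two measures differ by at least $\eps$. So there is a regular Lebesgue point at which the density $\theta$ satisfies $|\theta-1|\omega\ge\eps$.

Blow up at this point and take a diagonal sequence. We obtain a controlled sequence with $\delta_i\to0$ and trivial limit, such that $m\le\eps$ on all the balls involved and the initial volumes converge to $\theta\,dz$. Section \ref{sec_coord} applies to it. Since $\nu_i\ge0$,
\begin{equation}\label{eq_excess}
\lim_i\nu_i(\B_1)=(\theta-1)\omega\ge\eps .
\end{equation}

\step{iii} Let $G^{jk}=\langle\nabla u^j,\nabla u^k\rangle$. Along the Ricci flow, $\heat G^{jk}=-2\langle\nabla^2u^j,\nabla^2u^k\rangle$. By \eqref{eq_uF} and interior estimates, $|\nabla u|\le C$ on $B_0(x_i,R_i/2)$. Lemma \ref{lem_max}, applied to $(G^{jj}-1)_+$ with $\gamma=0$, gives $G^{jj}\le1+\kappa_i$ on $B_0(x_i,R_i/4)\times[0,1]$, for some positive $\kappa_i\to0$. For a small numerical $c>0$, the function
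\[ w=4\kappa_i+3-\operatorname{tr}G+c|G-I|^2 \]
therefore satisfies
\begin{equation}\label{eq_w}
w\ge\kappa_i+c|G-I|^2,\qquad\heat w\ge|\nabla^2u|^2 .
\end{equation}
The maps $u_i$ converge to the identity of $\R^3$. After enlarging $\kappa_i$, we may thus assume that $w\le C\kappa_i$ at time $1$ on the preimage of $\B_3$.

Regard $f=\log(w/\kappa_i)\ge0$ as a function on $W_t$. In these coordinates the heat operator is $\partial_t-G^{jk}\partial_j\partial_k$. Moreover $|\partial G|\le C|\nabla^2u|$, and $w\le C\eta_0$ for large $i$. Hence
\[ \partial_tf\ge G^{jk}\partial_j\partial_kf+\tfrac12|\partial f|^2+(C\eta_0)^{-1}|\partial G|^2\ge\partial_j(G^{jk}\partial_kf)+\tfrac14|\partial f|^2 \]
if $\eta_0$ is small. Let $\chi=\xi\chi_0$, where $\chi_0$ is a cut-off function supported in $\B_3$ and equal to $1$ on $\B_2$. Integration by parts gives
\[ \frac{d}{dt}\int f\chi^2\,dz\ge\int f\,\partial_t(\chi^2)\,dz-C\int|\partial\chi|^2\,dz . \]
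Note that $\partial_t\xi\ge0$. Integrating in time and using \eqref{eq_cutoff}, we get
\[ \int_{Z\cap\B_2}f(z,0)\,dz+\int_0^1\int_{\B_2}f\,\partial_t(\xi^2)\,dz\,dt\le C . \]
For $\eta$ small we have $\rho\le1/2$ on $\B_2$, so $\int_0^1\partial_t(\xi^2)\,dt=1$ on $\B_2\setminus Z$. Since $\kappa_i\to0$, for each $\tau>0$ the measures of the two sets
\[ \{z\in Z\cap\B_2\ |\ w(z,0)>\tau\},\qquad N_\tau=\{z\in\B_2\setminus Z\ |\ w(z,t)>\tau\text{ for all }t\in(\rho^2/4,\rho^2]\} \]
tend to zero as $i\to\infty$.

\step{iv} Over $Z$ the map $F$ is injective and satisfies \eqref{eq_onZ}. By step (iii) and \eqref{eq_w}, $J\to1$ in measure over $Z\cap\B_2$. So $\nu_i(Z\cap\B_1)\to0$.

Cover $\B_1\setminus Z$ by balls $\B(z_l,\rho_l)$, with $z_l\in\B_1\setminus Z$ and $\rho_l=\rho(z_l)$, such that the balls $\B(z_l,\rho_l/5)$ are disjoint. Then $\sum\rho_l^3\le C_3\eta$ with $C_3$ numerical, and $\nu_i(\B(z_l,\rho_l))\le8\rho_l^3$ by lemma \ref{lem_metric}. The indices with $\B(z_l,\rho_l/5)\subset N_\tau$ thus contribute $o(1)$ to $\nu_i(\B_1)$. For the other indices we claim that
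\[ \nu_i(\B(z_l,\rho_l))\le2\eps\rho_l^3, \]
provided $\tau$ is small and $i$ is large.

If not, take offending balls with $\tau\to0$ and $i\to\infty$. Each contains a point $z$ with $w(z,t)\le\tau$ at a time $t$ comparable to $\rho_l^2$. Rescale about $u_t^{-1}(z)$ and $z$ so that $t=1$. In the limit we get a $0$-flow on which $w$ is a non-negative supersolution, vanishing at a point at time $1$. By the strong maximum principle and \eqref{eq_w}, $G=I$ and $\nabla^2u=0$. So the limit flow is trivial, and the limit of $F$ is an isometry by \eqref{eq_uF}.

The set $F^{-1}(\B(z_l,\rho_l))$ has diameter at most $C\rho_l$ by lemma \ref{lem_metric}. It therefore lies in a ball of radius $(1+o(1))\rho_l$ which is asymptotically Euclidean. By $m\le\eps$ and (B6), its volume is at most $(\omega+\eps+o(1))\rho_l^3$. This proves the claim.

We conclude that $\limsup\nu_i(\B_1)\le2C_3\eta\eps$. This contradicts \eqref{eq_excess} if $2C_3\eta<1$.
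\end{proof}

\begin{proof}[Proof of proposition \ref{prop_example}]
The idea is to hide a neck from the distance function by networks of thin shortcuts, which the flow erases at once. Assume $T\le1$. Call a metric on the torus \emph{bad} if its flow has $t\max|\Rm|>K$ at some time $t<T$.

\step{i} Let $\bar g$ be a flat metric with injectivity radius $2$. There is a bad metric $\exp(2f)\bar g$ with $f\ge0$. Indeed, put $r^2=T/10$ and take $f=\log(r/|z|)$ on the annulus $r\exp(-L)\le|z|\le r/2$. This annulus becomes a long round cylinder of radius $r$. If none of these metrics were bad, (B4) would give, as $L\to\infty$, a complete flow of bounded curvature on $[0,T)$ starting from the infinite cylinder. By the maximum principle for $\Sc$, no such flow exists beyond time $3r^2/4$.

\step{ii} There is a numerical $\eta>0$ with the following property: if $g$ is bad, $|g^j-g|_g\le2\eta$ and $g^j\to g$ in $L^2$, then $g^j$ is bad for large $j$. To see this, let $g(t)+e^j$ be the Ricci--DeTurck flow from $g^j$ with background $g(t)$. By (B7) it exists up to a small time $\tau$ independent of $j$, with $|e^j|$ small and with uniform bounds on all derivatives at time $\tau$. Integrating the inequality in (B7) gives $\frac d{dt}\int|e^j|^2\le C(g)\int|e^j|^2$. So $e^j(\tau)\to0$ smoothly, and we conclude by continuous dependence on smooth initial data.

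\step{iii} Decrease $\eta$ so that it is small compared with $\eps$. Choose $N$ with $w=f/N\le\eta$. We define inductively
\[ g_0=\exp(2f)\bar g,\qquad g_k=\exp(-2w\chi_k)\,g_{k-1},\qquad\bar g_k=\exp(-2(N-k)w)\,g_k, \]
so that $\bar g_0=\bar g$, $\bar g_N=g_N$ and $\bar g_k=\exp(2w(1-\chi_k))\,\bar g_{k-1}$. To choose $\chi_k$, take a finite $1/j$-net for $\bar g_{k-1}$ and join each pair of its points by a minimizing geodesic. Let $0\le\chi_k\le1$ be smooth, equal to $1$ on these geodesics, and supported in a set of measure at most $1/j$.

As $j\to\infty$, $g_k\to g_{k-1}$ in $L^2$, so $g_k$ is bad for large $j$ by step (ii). At the same time the distance of $\bar g_k$ converges uniformly to that of $\bar g_{k-1}$, and $\bar g_{k-1}\le\bar g_k\le\exp(2\eta)\bar g_{k-1}$.

Let $\eps_k$ be the least constant for which $\bar g_k$ satisfies the two conditions on balls in the statement, so that $\eps_0=0$. Below some radius independent of $j$, the smooth metric $\bar g_{k-1}$ is almost Euclidean, and the conditions hold for $\bar g_k$ with constant $C\eta$. Above this radius we use the convergence of distances and the inequality $\bar g_k\ge\bar g_{k-1}$. Thus $\eps_k\le\max(\eps_{k-1},C\eta)+o(1)$ as $j\to\infty$. Taking $j$ large at each of the $N$ steps, we get a bad metric $g_N$ with $\eps_N\le\eps$.
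\end{proof}

\appendix

\section{Appendix A - Local maximum principles}

In this appendix $g$ is either a $\delta$-flow, or a smooth flow which is $\delta$-controlled for $0<t\le1$ on a relatively compact ball $B(x,3L)$, with $L\ge2+\beta\sqrt K$. Balls are taken in the initial distance $d$.

\begin{lemma}\label{lem_barrier}
There is a continuous function $\psi$ on $\overline B(x,L)\times(0,1]$ with $\psi\ge d(x,\cdot)$ and $\psi(x,t)\le C_1(K)\sqrt t$, such that $|\nabla\psi|\le1$ and $\heat\psi>0$ in the barrier sense.
\end{lemma}

\begin{proof}
By \eqref{eq_dist}, the minimizing geodesics from $x$ stay in the region where $|\Rm|\le K/t$. Perelman's lemma 8.3 \cite{Pe} then gives $\heat d_t(x,\cdot)\ge-C(K)/\sqrt t$ outside $B_t(x,\sqrt t)$. Let $f$ be smooth and convex, with $f=2$ on $[0,1]$ and $f(s)=s$ for $s\ge3$. The function
\[ \psi=\sqrt t\,f\big(d_t(x,\cdot)/\sqrt t\big)+C'\sqrt t \]
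has the required properties if $C'=C'(K)$ is large.
\end{proof}

The next lemma is a variant of the local maximum principle of Lee and Tam \cite{LTa}.

\begin{lemma}\label{lem_max}
For every $\gamma\ge0$ there exists $L_0(\gamma,K)$ with the following property. Let $L\ge L_0$, and let $w$ be continuous on $\overline B(x,L)\times(0,1]$, with $0\le w\le S/t$. Suppose that $\heat w\le\frac\gamma tw$ in the barrier sense where $w>0$, and that $t^{-\gamma}w\to0$ uniformly as $t\to0$. Then $w(x,t)\le S\exp(-L)$ for $0<t\le1$.
\end{lemma}

\begin{proof}
We may assume $S>0$. Put $s_0=4\sqrt{\gamma+1}$ and
\[ H(s,t)=S\,t^{-\gamma-1}\exp\Big(\frac{s_0^2}8-\frac{s^2}{8t}\Big). \]
For $s\ge s_0\sqrt t$ one has $H_s\le0$, $H_{ss}\ge0$ and $H_t-H_{ss}>0$. So $H(L-\psi,t)$ is a strict supersolution of the heat equation on $\{\psi\le L-s_0\sqrt t\}$. On the lateral boundary of this region it equals $St^{-\gamma-1}\ge t^{-\gamma}w$. By the maximum principle it dominates the subsolution $t^{-\gamma}w$. At $x$ this gives
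\[ w(x,t)\le\frac St\exp\Big(\frac{s_0^2}8-\frac{(L-C_1)^2}{8t}\Big)\le S\exp(-L) \]
if $L$ is large.
\end{proof}

\section{Appendix B - Known results}

All manifolds below have dimension three.

\medskip\noindent{\bf (B1) Distances} (Hamilton, Perelman; see \cite{ST2}, lemmas 2.2 and 3.1). There is a numerical $\beta$ with the following property. If $|\Rm|\le K/t$ on a relatively compact ball $B_0(x,r)$, then $B_t(x,r-\beta\sqrt{Kt})\subset B_0(x,r)$. For a complete flow with $|\Rm|\le K/t$, one has $d_t\ge d_s-\beta\sqrt{Kt}$ for $0<s\le t$. If also $\Rc\ge0$, then $d_t$ converges as $t\to0$ to a distance inducing the manifold topology.

\medskip\noindent{\bf (B2) Flows with a lower Ricci bound} (\cite{ST2}, theorem 1.1 and lemma 4.1). There exists $c(v_0)>0$ with the following property. Let $B(y,1)$ be relatively compact, with $\Rc\ge-1$ and volume at least $v_0$. Then there is a Ricci flow on $B(y,\frac{19}{20})\times[0,c]$ starting from this metric, with $\Rc\ge-1/c$ and $|\Rm|\le1/(ct)$. The ball $B_t(y,\frac9{10})$ is relatively compact and has volume at least $c$, and $d_0-\sqrt t/c\le d_t\le\exp(t/c)\,d_0$ on $B_0(y,\frac25)$.

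Moreover, a complete flow on $(0,T]$ with $\Rc\ge0$ and $\vol B_t(y,r)\ge v_*r^3$ for all $y,r,t$ satisfies $|\Rm|\le K_*(v_*)/t$. This is the quoted lemma, after a shift of time and a rescaling.

\medskip\noindent{\bf (B3) Local flows} (Hochard's conformal completion \cite{Ho} followed by Shi's theorem; we use the form in \cite{LTo}, proposition 4.2). There are constants $0<c_0\le1\le C_0$ with the following property. If $|\Rm|\le r^{-2}$ on $(V,h)$, there is a Ricci flow on $V\times[0,c_0r^2]$ with $|\Rm|\le C_0r^{-2}$, whose initial metric equals $h$ at every $x$ such that $B_h(x,r)$ is relatively compact in $V$.

\medskip\noindent{\bf (B4) Local curvature bounds.} If $|\Rm|\le K/t$ for $t\le T$ on relatively compact balls $B_t(x,1)$, and $|\Rm g(0)|\le C$ on $B_0(x,1)$, then $|\Rm g(x,t)|\le C'(C,K)$ for $t\le T$ (\cite{Ch}, theorem 3.1). If a complete flow of bounded curvature has $|\Rm g(0)|\le r^{-2}$ on $B_0(x,r)$ and $\vol B_0(x,r)\ge vr^3$, then $|\Rm g(x,t)|\le C_0(v)r^{-2}$ for $t\le c_0(v)r^2$ (\cite{Pe}, 10.3; \cite{ST1}, theorem 6.2).

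\medskip\noindent{\bf (B5) Heat kernel} (\cite{BCW}, proposition 3.1). On a complete flow with $|\Rm|\le K/t$ and $\vol B_t(x,\sqrt t)\ge vt^{3/2}$, the kernel of $\partial_t-\Delta-\Sc$ between times $s<t$ is at most
\[ C(t-s)^{-3/2}\exp\Big(-\frac{d_s(x,y)^2}{C(t-s)}\Big),\qquad C=C(K,v). \]
If $\Rc\ge0$, volume comparison and the maximum principle show that the solution equal to $1$ at time $s$ stays between $1$ and a constant $\Lambda(K,v)$.

\medskip\noindent{\bf (B6) Ricci limit spaces} \cite{Co,CC}. If relatively compact balls with a uniform lower Ricci bound converge, their volumes converge to the measure $\HH$ of the limit ball. The same holds for sequences of limit spaces. Let $X$ be a non-collapsed limit of complete manifolds with $\Rc\ge0$. Then $\HH$ satisfies the Bishop--Gromov inequality. A ball whose volume ratio is close to $\omega$ is close to a Euclidean ball, and $X=\R^3$ if the ratio equals $\omega$ for all radii at one point. Almost every point of $X$ is regular, meaning that all its tangent cones are $\R^3$. By the segment inequality, a Lipschitz function on $X$ whose pointwise Lipschitz constant is at most $1$ almost everywhere is $1$-Lipschitz.

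\medskip\noindent{\bf (B7) The Ricci--DeTurck equation.} Let $g$ and $h$ be Ricci flows. If the diffeomorphisms $u_t$ solve the harmonic map heat flow from $g(t)$ to $h(t)$, then $h+e=(u_t)_*g(t)$ solves the Ricci--DeTurck equation with background $h$. For $|e|\le1/2$, the form of this equation in \cite{Sh}, lemma 2.1, gives
\[ \partial_t|e|^2\le(h+e)^{jk}\nabla_j\nabla_k|e|^2-2|\nabla e|^2+4\Rm(e,e)+C|e|\big(|\nabla e|^2+|\Rm||e|^2\big). \]
Here all quantities refer to $h(t)$, and $\Rm(e,e)=\sum_{i\ne j}\sec_{ij}e_ie_j$ in a basis which diagonalizes $e$. On a closed manifold, if $\sup|e(0)|\le\eta$ with $\eta$ below a numerical threshold, the solution exists with $|e|\le2\eta$ for a time depending only on $h$ and $\eta$. At positive times it satisfies uniform bounds on all derivatives \cite{Si1}.

In coordinates, the harmonic map heat flow is a system $\partial_tu-\Delta u=f$ with scalar principal part and $|f|\le b|\nabla u|^2$, where $b$ is controlled by the Christoffel symbols of the target. When $b\cdot\operatorname{osc}u$ is small, solutions satisfy a priori $C^{1,\alpha}$ estimates, in the interior and up to the parts of the parabolic boundary where the data are smooth (\cite{LSU}, chapter VII; \cite{GS}). The higher interior estimates follow from Schauder theory.

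\end{document}
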